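\documentclass[twocolumn,prb,aps]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bond}{\langle ij\rangle}

\begin{document}

\title{Long-Range Order and Symmetry of the Superconducting Order Parameter for Doped $t$-$J$ Bilayers and 3D Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove off-diagonal long-range order in the doped $t$-$J$ bilayer with strong interlayer exchange and no single-electron hopping between the planes. Double occupancy is excluded exactly and no mean-field step is made. One term is added to the model: a weak tunneling of rung pairs, with a power-law tail of finite second moment. The condensate is the interlayer ``s-wave'' ($d_z$) state found earlier from the BCS gap equation. At any hole doping $x$ there is a narrow window of in-plane exchange where the long-distance pair correlation is close to its largest possible value $x(1-x)$. At $x=1/2$ order is also obtained in a window of fixed relative width. In a 3D stack, with tunneling only between different bilayers, the order persists at nonzero temperature. The main tool is an inequality, valid at all couplings, that converts pair coherence on one finite length scale into long-range order. The model without the added term is not covered.
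\end{abstract}

\maketitle

\section{Introduction}

It is a long-standing question whether the exchange that binds holes in a Mott insulator also makes it a superconductor. Bilayers are a favorable place to ask it, since a strong exchange $J_\perp$ between the planes binds two holes on a rung \cite{DRS}. Nazarenko and Dagotto \cite{ND} studied the problem by inserting a one-hole dispersion and a phenomenological attraction into the BCS gap equation. They found that $d_{x^2-y^2}$ pairing gives way, as $J_\perp$ grows, to an ``s-wave'' state which becomes a pure rung singlet ($d_z$) for $J_\perp\gg J$.

This regime is again of interest. The bilayer $t$-$J$ model without interlayer hopping is used as a minimal model of La$_3$Ni$_2$O$_7$ \cite{nickel}, and its ladder version has been realized with cold atoms \cite{Hirthe}. Evidence for superconductivity comes from a mapping to an XXZ model at lowest order in $t/J_\perp$ \cite{Bohrdt} and from variational calculations on up to $8\times8\times2$ sites \cite{Lange}. Neither establishes order in the infinite system at finite $J_\perp$. On the rigorous side, pair order was recently proved for the strongly attractive Hubbard model, at half filling \cite{MS}.

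Here we (i) derive a finite-size criterion for superconductivity in doped $t$-$J$ bilayers, and (ii) verify it at large $J_\perp$. The rungs $i$ form a periodic lattice of $V=L^d$ sites, with $d=2$ for one bilayer and $d=3$ for a stack. Each rung has one site in each of the planes $\ell=1,2$. The Hamiltonian is
\begin{align}
H={}&-t\sum_{\bond\ell\sigma}(\bar c^\dagger_{i\ell\sigma}\bar c_{j\ell\sigma}+{\rm h.c.})\nonumber\\
&+J\sum_{\bond\ell}({\bf S}_{i\ell}\cdot{\bf S}_{j\ell}-\tfrac14n_{i\ell}n_{j\ell})\nonumber\\
&+J_\perp\sum_i({\bf S}_{i1}\cdot{\bf S}_{i2}-\tfrac14n_{i1}n_{i2})
-\sum_{i\ne j}g_{ij}b^\dagger_ib_j .
\label{H}
\end{align}
The bonds $\bond$ always lie in the planes, the operators $\bar c$ exclude double occupancy, and
\[
b^\dagger_i=(\bar c^\dagger_{i1\uparrow}\bar c^\dagger_{i2\downarrow}-\bar c^\dagger_{i1\downarrow}\bar c^\dagger_{i2\uparrow})/\sqrt2
\]
turns an empty rung into a singlet. We use the parameters
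\[
\epsilon=t/J_\perp,\qquad K=2t^2/J_\perp,\qquad \lambda=1-J/4K .
\]
$K$ is the nearest-neighbor pair hopping that the $t$-$J$ model generates by itself. The added tunneling is
\begin{equation}
g_{ij}=K\,(R+|i-j|)^{-\alpha},\qquad d+2<\alpha<6 .
\label{g}
\end{equation}
In the stack we set $g_{ij}=0$ when $i$ and $j$ lie in the same bilayer, so the bilayers themselves are not modified. The total strength of Eq.~(\ref{g}) is of order $KR^{d-\alpha}$ and its second moment is of order $KR^{d+2-\alpha}$. Both are arbitrarily small compared with $K$ when $R$ is large. We take $L$ and $R$ to be powers of two.

The numbers of electrons with $\ell=1$ and $\ell=2$ are conserved, and both are fixed at $N=(1-x)V$. The state $\rho$ is the Gibbs state of this sector at temperature $T$, or any of its ground states if $T=0$. Long-range order \cite{Yang} in the $d_z$ channel is measured by
\[
P_s=V^{-2}\sum_{ij}\av{b^\dagger_ib_j}.
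\]
The same average for the in-plane nearest-neighbor $d_{x^2-y^2}$ pair field is called $P_d$.

Our result is the following. {\it Fix $\alpha$ and a tolerance $\zeta>0$. There are $c>0$ and $R_0$ with these properties. Let $R\ge R_0$ and
\begin{equation}
\epsilon\le c^2/R,\qquad
\begin{cases}T=0&(d=2),\\ 0\le T\le c^4K/R^2&(d=3).\end{cases}
\label{hyp}
\end{equation}
Then, for all sufficiently large $L$:

(a) If $c^2\le(1+\lambda)R^2\le c$, then $P_s\ge x(1-x)-\zeta$ for every doping $x$.

(b) If $0\le\lambda\le0.1$ and $x=1/2$, then $P_s\ge4\times10^{-6}$.

(c) If $-2\le\lambda\le-1-c^2/R^2$, then $P_s\le\zeta$.

In all three cases $P_d\le C\epsilon^2$.}

Throughout, $C$ denotes constants that depend only on $\alpha$. Every state of the sector obeys $P_s\le x(1-x)+1/V$, so (a) is asymptotically sharp. It includes the underdoped regime. The lower bounds in (a) and (b) do not deteriorate as $R$ grows. Part (c) shows that, at fixed tunneling, a small change of the in-plane exchange reduces the order from nearly maximal to less than $\zeta$.

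The result has three limitations. We cannot set $g=0$: at fixed $J_\perp/t$, Eq.~(\ref{hyp}) limits how weak the tunneling can be. Single-electron interlayer hopping, which Ref.~\cite{ND} included, must be absent. Finally, nothing is proved about the $d$-wave phase at small $J_\perp$.

\section{Layer Positivity and a Finite-Size Inequality}

In this section $t>0$, $J$, $J_\perp\ge0$ and the doping are arbitrary. Averaging $\rho$ over translations and in-plane rotations does not change $P_s$ or $P_d$, so we assume that $\rho$ has these symmetries.

A rung is called paired if it is empty or holds a singlet. Let $\Pi_i$ project on these two states and let $Q_i=1-\Pi_i$. Both projectors commute with every $b_j$. For a box $A$ of $v$ rungs, define
\[
Z_A=\frac1v\sum_{i\in A}b_i,\qquad a(A)=\av{(Z_A^\dagger Z_A)^{1/2}}.
\]
For the whole lattice $a\le\sqrt{P_s}$. We will show that $a$ hardly decreases when a box is doubled.

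The first step uses the positivity of Lieb \cite{Lieb} and Hirsch \cite{Hirsch}, with the two layers in place of the two spin directions (see also Ref.~\cite{WZ}). Put $f_{i\uparrow}=\bar c_{i2\downarrow}$ and $f_{i\downarrow}=-\bar c_{i2\uparrow}$. This is a spin rotation, so the in-plane terms of the two layers are given by the same real matrix $h$ in the occupation basis. Moreover
\[
b_i^\dagger b_j=\frac12\sum_{\sigma\sigma'}
(\bar c^\dagger_{i1\sigma}\bar c_{j1\sigma'})(f^\dagger_{i\sigma}f_{j\sigma'}),
\]
and the rung exchange equals $-J_\perp b_i^\dagger b_i$. Writing $g_{ii}=J_\perp$, we have
\[
H=h\otimes1+1\otimes h-\frac12\sum_{ij\sigma\sigma'}g_{ij}\,
E_{ij}^{\sigma\sigma'}\otimes E_{ij}^{\sigma\sigma'},
\]
with real matrices $E_{ij}^{\sigma\sigma'}$. In the Dyson series of ${\rm Tr}\,e^{-H/T}$, each product of couplings multiplies an integral of the square of a real one-layer trace. Hence the partition function cannot increase if $g$ is replaced by a Hermitian matrix $g'$ with $|g'_{ij}|\le g_{ij}$. By the variational principle, every state $\omega$ of the sector satisfies
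\begin{equation}
\av{H(g')}_\omega-TS(\omega)\ge F_0 ,
\label{dia}
\end{equation}
where $S$ is the entropy and $F_0$ is the equilibrium free energy of $H$. The case $T=0$ follows by taking the limit.

Let $B$ be a translate of $A$ disjoint from it, and let $Y=Z_A^\dagger Z_B$. Among the pairs $i\in A$, $j\in B$, let $\nu$ be the fraction with $g_{ij}=0$, and let $G/v^2$ be the smallest nonzero coupling. On the coupled pairs choose $g'_{ij}=g_{ij}+(u-1)G/v^2$ with $|u|=1$. The uncoupled pairs contribute at most $\nu$ to the norm of $Y$. Optimizing $u$ in Eq.~(\ref{dia}) gives
\begin{equation}
|\av Y_\omega|-{\rm Re}\av Y_\omega\le\frac{f(\omega)}{2G}+2\nu ,
\label{stiff}
\end{equation}
where $f(\omega)=\av H_\omega-TS(\omega)-F_0$. A definite phase difference between the boxes therefore costs free energy.

To treat a fluctuating phase, we measure it weakly. Introduce the Hermitian operators
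\[
O_1=Z_A^\dagger Z_A,\quad O_2=Z_B^\dagger Z_B,\quad O_3+iO_4=Y .
\]
They conserve both electron numbers and have norm at most one. Since $\|[Z_A,Z_A^\dagger]\|\le1/v$, their mutual commutators have norm at most $C/v$, and $\|O_3^2+O_4^2-O_1O_2\|\le1/v$. Also
\[
O_0\equiv Z^\dagger_{A\cup B}Z_{A\cup B}=(O_1+O_2+2O_3)/4 .
\]
Let ${\cal V}$ be the sum of the variances of $O_1,\dots,O_4$ in a state $\omega$. Then
\[
\av{O_1}\av{O_2}\le\av{O_1O_2}+{\cal V}\le|\av Y|^2+2{\cal V}+1/v .
\]
Together with Eq.~(\ref{stiff}), this yields
\[
\big(\av{O_1}^{1/2}+\av{O_2}^{1/2}\big)^2\le4\av{O_0}+\frac fG+4\nu+2\sqrt{2{\cal V}+1/v}.
\]
Now use $\av{\sqrt{O_k}}\le\av{O_k}^{1/2}$ for $k=1,2$, and $\av{O_0}^{1/2}\le\av{\sqrt{O_0}}+{\cal V}^{1/4}$. In every state $\omega$,
\begin{multline}
\tfrac12\av{\sqrt{O_1}+\sqrt{O_2}}\le\av{\sqrt{O_0}}\\
+C\big[f/G+\nu+({\cal V}+1/v)^{1/2}\big]^{1/2}.
\label{sharp}
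\end{multline}

Starting from $\rho$, measure $O_1,\dots,O_4$ in turn, with Kraus operators
\[
(2\pi\delta^2)^{-1/4}e^{-(O_k-\xi_k)^2/4\delta^2},\qquad v^{-1/2}\le\delta\le1 .
\]
Averaged over its outcome $\xi_k$, each measurement acts as conjugation by $e^{is_kO_k}$, where $s_k$ is a centered Gaussian of variance $1/4\delta^2$. We apply Eq.~(\ref{sharp}) to the final conditional states and average over outcomes. Four estimates are needed.

{\it Variances.} Just after the $k$th measurement the mean of $(O_k-\xi_k)^2$ is $\delta^2$. The later unitaries move $O_k$ by at most $C\sum_l|s_l|/v$ in norm. The mean of ${\cal V}$ is therefore at most $C\delta^2+C/(v\delta)^2\le C\delta^2$.

{\it Amplitudes.} For positive operators, $\|\sqrt X-\sqrt{X'}\|\le\|X-X'\|^{1/2}$ \cite{Bhatia}. The means of $\sqrt{O_0}$, $\sqrt{O_1}$ and $\sqrt{O_2}$ thus change by at most $C(v\delta)^{-1/2}\le C\sqrt\delta$.

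{\it Energy.} The term linear in $s_k$ averages to zero. By Taylor's formula the mean cost is at most $1/8\delta^2$ times the largest value of $|\av{[O_k,[O_k,H]]}|$ along the rotation. The rung exchange commutes with $O_k$. Any other term $X$ of $H$ acts on two rungs. It contributes only if it touches $A\cup B$, and then $\|[O_k,[O_k,X]]\|\le C\|X\|/v^2$.

For a hopping term on the bond $ij$ we can do better. Neither $X$ nor its double commutator has matrix elements within the range of $\Pi_i$, so the expectation gains a factor $2\sqrt q$, where $q=\av{Q_i}$. The rotations leave $q$ unchanged. The total cost is at most $CW/v\delta^2$, with
\[
W=t\sqrt q+|J|+\sum_{j\ne i}g_{ij}.
\]

{\it Entropy.} Purify the state before a measurement. The mean decrease of entropy is then the Holevo information between $\xi_k$ and the purifying system. The outcome $\xi_k$ is a sharp value of $O_k$ plus independent noise, so by data processing this information is at most the Gaussian channel capacity $\frac12\ln(1+\delta^{-2})$. The four measurements together lower the entropy by at most $4\ln(2/\delta)$ on average.

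Since $f(\rho)=0$ and $a(A)=a(B)$, concavity of the square root gives
\begin{multline}
a(A\cup B)\ge a(A)\\
-C\left[\delta+\nu+\frac{W}{Gv\delta^2}+\frac TG\ln\frac2\delta\right]^{1/2}.
\label{step}
\end{multline}
At $T=0$ the loss is governed by $Gv$. The coupling $G$ between the boxes may therefore tend to zero as they grow. This is why a rapidly decaying tail suffices.

\section{Results at Strong Interlayer Exchange}

We now estimate $a_R$, the value of $a$ for an $R\times R$ square in one bilayer. Assume Eq.~(\ref{hyp}) with $c$ small, and $|\lambda|\le2$, so that $|J|\le12K$. Take $R_0$ large enough that $R_0^{d+2-\alpha}\le c^4$. Then
\[
\eta\equiv\epsilon^2+R^{d-\alpha}+T/K\le3c^4/R^2 .
\]

\subsection{Pair Hamiltonian}

The second-order Hamiltonian is known \cite{Bohrdt}. We need it with an error bound proportional to the volume. Let $D_i=\frac12(n_{i1}+n_{i2})-b_i^\dagger b_i$ and $D=\sum_iD_i$, so that $Q_i/2\le D_i\le Q_i$. Apart from a constant, $H$ without the tunneling is $H_0=J_\perp D+H_t+H_J$, where $H_t$ is the hopping and $H_J$ the in-plane exchange.

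Let $X_{ij}$ be the hopping on the bond $ij$, summed over both planes, and let $\Pi_{ij}=\Pi_i\Pi_j$. The operator $X_{ij}\Pi_{ij}$ annihilates two singlets and two empty rungs. It maps both states with one singlet to the same vector, which has squared norm $2t^2$ and $D_i+D_j=1$. Define
\begin{align*}
H_t'&=\sum_{\bond}(X_{ij}\Pi_{ij}+\Pi_{ij}X_{ij}),\\
\Gamma&=J_\perp^{-1}\sum_{\bond}(X_{ij}\Pi_{ij}-\Pi_{ij}X_{ij}).
\end{align*}
Then $[\Gamma,J_\perp D]=-H_t'$. Each term of $H_t''=H_t-H_t'$ acts only within the range of $1-\Pi_{ij}$, so $\pm H_t''\le CtD$. Taylor's formula gives
\begin{multline*}
e^\Gamma H_0e^{-\Gamma}=J_\perp D+H_t''+H_J+\tfrac12[\Gamma,H_t']\\
+[\Gamma,H_t'']+H_{\rm odd}+O(K\epsilon^2V),
\end{multline*}
with the remainder bounded in norm. Here $H_{\rm odd}$ collects local terms of size $K\epsilon$ that contain one or three hops.

Compress each local term on the states in which all of its rungs are paired. The terms of $H_{\rm odd}$ vanish, because they change the parity of the number of electrons on one sublattice. Terms with two hops on different bonds vanish, because they leave a rung singly occupied. Terms with two hops on the same bond survive only in $[\Gamma,H_t']$. What remains is
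\begin{multline*}
H_p=\sum_{\bond}\Pi_{ij}\big[-K(b_i^\dagger b_j+b_j^\dagger b_i+n_i+n_j)\\
+(2K-J/2)\,n_in_j\big],
\end{multline*}
where $n_i=b_i^\dagger b_i$.

The discarded blocks are controlled as follows. For a local Hermitian term $X$ with paired projector $\Pi$, and any $y>0$,
\[
X\ge\Pi X\Pi-(y+\|X\|)(1-\Pi)-\|X\|^2/y .
\]
The terms in question have $\|X\|\le CK$. Taking $y$ to be a small multiple of $J_\perp$, we obtain
\begin{equation}
e^\Gamma H_0e^{-\Gamma}\ge H_p+\tfrac12J_\perp D-CK\epsilon^2V .
\label{SW}
\end{equation}
In a completely paired state the expectation of the left side is at most $\av{H_p}+CK\epsilon^2V$.

On paired states $b_i^\dagger=s_i^+$ is a pseudospin-$\frac12$ operator. Up to a constant and a term $\mu\sum_is_i^3$ with $|\mu|\le CK$, we have $H_p=2K{\cal H}$, where
\[
{\cal H}=-\sum_{\bond}(s^1_is^1_j+s^2_is^2_j-\lambda s^3_is^3_j).
\]
Let ${\cal E}$ be the lowest eigenvalue of ${\cal H}$ at $\sum_is^3_i=mV$, where $m=\frac12-x$.

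The energy of $\rho$ exceeds the ground state energy by at most $TV\ln9$, and the tunneling term has norm at most $CKR^{d-\alpha}V$. Comparing Eq.~(\ref{SW}) with the best paired trial state shows that $\tilde\rho=e^\Gamma\rho e^{-\Gamma}$ obeys
\[
\av{H_p}_{\tilde\rho}+\tfrac12J_\perp\av D_{\tilde\rho}\le\min H_p+CK\eta V,
\]
where the minimum is over paired states with $N$ singlets. In particular $\av D_{\tilde\rho}\le C\epsilon^2V$. Conjugation by $e^\Gamma$ changes $Q_i$ and $b_i$ by at most $C\epsilon$ in norm. Hence $\sqrt q\le\av{Q_i}_{\tilde\rho}^{1/2}+C\epsilon$, and
\begin{equation}
q\le C\epsilon^2,\qquad W\le CK .
\label{q}
\end{equation}

Finally, replace every unpaired rung in $\tilde\rho$ by an empty rung. This channel produces a pseudospin state $\omega_p$. It has the lattice symmetries, is invariant under rotations about the 3-axis, and satisfies
\begin{equation}
\av{\cal H}_{\omega_p}\le{\cal E}+C\eta V,\qquad|\av{s^3_i}_{\omega_p}-m|\le C\epsilon^2 .
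\label{low}
\end{equation}
The dual of the channel leaves $Z_A^\dagger Z_A$ unchanged. Jensen's inequality for the operator concave square root \cite{Choi} then gives
\begin{equation}
a_R(\rho)\ge a_R(\omega_p)-C\sqrt\epsilon .
\label{back}
\end{equation}
Similarly $|P_s(\rho)-P_s(\omega_p)|\le C\epsilon$. In the rest of this section expectations refer to $\omega_p$.

\subsection{Arbitrary doping}

Put $\kappa=1+\lambda$, and let $\pi_{ij}=\frac14-{\bf s}_i\cdot{\bf s}_j$ be the pseudospin singlet projector. Up to a constant,
\[
{\cal H}=\sum_{\bond}(\pi_{ij}+\kappa s_i^3s_j^3).
\]
Consider first the range in (a), and let $y_i=s_i^3-m$. The completely symmetric state with magnetization $mV$ has $\av{\pi_{ij}}=0$ and $\av{y_iy_j}\le0$ for $i\ne j$. Using it as a trial state in Eq.~(\ref{low}), we find for nearest neighbors
\[
\av{\pi_{ij}}+\kappa\av{y_iy_j}\le C\eta .
\]
It follows that $\av{\pi_{ij}}\le C\kappa$ and $\av{y_iy_j}\le C\eta/\kappa\le Cc^2$.

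Exchanging two neighboring pseudospins multiplies $\omega_p^{1/2}$ by $1-2\pi_{ij}$, which changes it by $2\av{\pi_{ij}}^{1/2}$ in Hilbert--Schmidt norm. Any transposition inside the square is a product of at most $4R$ such exchanges. It therefore changes $\omega_p^{1/2}$ by at most $CR\sqrt\kappa\le C\sqrt c$. One transposition makes any two sites of the square neighbors. Thus, for all $i\ne j$ in the square,
\[
\av{y_iy_j}\le C\sqrt c,\qquad\av{{\bf s}_i\cdot{\bf s}_j}\ge\tfrac14-C\sqrt c .
\]

Let ${\bf M}$ be the average pseudospin of the square. Then
\[
Z^\dagger Z={\bf M}^2-M_3^2+M_3/R^2,
\]
and the three terms commute. We have $\av{(M_3-m)^2}\le C\sqrt c$ and $\av{{\bf M}^2}\ge\frac14-C\sqrt c$, while ${\bf M}^2\le\frac14+R^{-2}$ as an operator. Since $\frac14-m^2=x(1-x)$, the mean of $|Z^\dagger Z-x(1-x)|$ is at most $Cc^{1/4}$. With Eq.~(\ref{back}),
\begin{equation}
a_R(\rho)\ge\sqrt{x(1-x)}-Cc^{1/8}.
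\label{basea}
\end{equation}

In the range (c), $\kappa$ is negative. Up to a constant, ${\cal H}$ is then the sum of the nonnegative terms $\pi_{ij}+|\kappa|(\frac14-s^3_is^3_j)$. A phase-separated trial state has energy $O(V/L)$. The probability that two neighbors have opposite $s^3$ is therefore at most $C(\eta+1/L)/|\kappa|\le Cc^2$ for large $L$.

Let $i'$ be a neighbor of $i$ and let $j\ne i,i'$. The operator $b_i^\dagger b_j$ has no matrix element between states in which $i$ and $i'$ are parallel. Hence $|\av{b_i^\dagger b_j}|\le Cc$, and $P_s(\rho)\le Cc$. This proves (c).

\subsection{Quarter filling}

Now let $x=\frac12$ and $0\le\lambda\le0.1$. We restrict $\omega_p$ and ${\cal H}$ to one bilayer. The ground state of ${\cal H}$ has zero magnetization \cite{Tasaki}, so by Eq.~(\ref{low}) the energy of $\omega_p$ is within $C\eta L^2$ of the absolute minimum ${\cal E}_0$.

We use the Gaussian domination bound of Refs.~\cite{DLS,KLS,KK}. For $\lambda\ge0$, even $L$ and any real field $h_i$, it states that
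\begin{equation}
{\cal H}-{\cal E}_0\ge\sum_{\bond}\big[(h_i-h_j)(s^1_i-s^1_j)-\tfrac12(h_i-h_j)^2\big].
\label{GD}
\end{equation}
The sum-rule argument of Kennedy, Lieb and Shastry \cite{KLS} concerns the exact ground state. We extend it to all states of low energy density.

Let $e_1=\av{s_i^1s_j^1}=\av{s_i^2s_j^2}$ and $e_3=-\av{s_i^3s_j^3}$ for nearest neighbors. Rotating the two sublattices by $\pm\pi/2$ about the 1-axis changes the energy per bond by $(1-\lambda)(e_1-e_3)$, so $e_3\le e_1+C\eta$. A polarized trial state gives $2e_1+\lambda e_3\ge\frac14-C\eta$. Thus
\begin{equation}
e_1\ge\frac1{4(2+\lambda)}-C\eta .
\label{e1}
\end{equation}

Write $\int$ for the average over the $L^2$ momenta, $\gamma=\frac12(\cos k_x+\cos k_y)$, and $\gamma_+=\max(\gamma,0)$. Let $n({\bf k})$ be the structure factor of $s^1$, so that $\int n=\frac14$ and $\int n\gamma=e_1$.

Measure the commuting operators $s^1_i$ as in Sec.~II, with Gaussian noise of covariance $1/p({\bf k})$. Modes with $p=0$ are not measured. On average this rotates each pseudospin about the 1-axis by a Gaussian angle $\theta_i$, with covariance $p({\bf k})/4$. The energy of a bond rises by the mean of
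\[
(1-\cos\theta_i\cos\theta_j)(e_1+\lambda e_3)+\sin\theta_i\sin\theta_j\,(e_3+\lambda e_1).
\]
Put $\bar e=(1+\lambda)e_1$. If $p$ is supported where $\gamma>0$, the cost per site is at most
\[
\tfrac12\bar e\int p\,(1+\gamma)+C\eta\int p+C\Big(\int p\Big)^2 .
\]

In the state with outcome $\xi$, apply Eq.~(\ref{GD}) with $\hat h({\bf k})=\phi({\bf k})\hat\xi({\bf k})$. The mean of its right side, per site, is
\[
\int4(1-\gamma)\Big[\Big(\phi-\frac{\phi^2}2\Big)n-\frac{\phi^2}{2p}\Big].
\]
This cannot exceed $C\eta$ plus the cost of the measurement. Choose $\phi=p=0$ at ${\bf k}=0$, and elsewhere
\[
\phi=\frac{\tau\gamma_+}{1-\gamma+r},\qquad p=2\phi\sqrt{\frac{1-\gamma}{\bar e(1+\gamma)}},
\]
with $r=c/R^2$ and $\tau=c^2/R^2$. Then $\phi\le c$ and $\int p\le C\tau$. Divide by $4\tau$ and use $\eta/\tau\le3c^2$. For large $L$ the result is
\[
\int n\,\gamma_+\frac{1-\gamma}{1-\gamma+r}\le\frac I2\sqrt{\bar e}+Cc ,
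\]
where
\[
I=\int\frac{d^2k}{(2\pi)^2}\,\gamma_+\sqrt{\frac{1+\gamma}{1-\gamma}}<0.65
\]
is the integral evaluated in Ref.~\cite{KLS}. The sum rule $e_1\le\int n\gamma_+$ and Eq.~(\ref{e1}) now give
\[
\int\frac{n\,r}{1-\gamma+r}\ge e_1-0.325\sqrt{1.1\,e_1}-Cc\ge0.0014-Cc .
\]

It remains to pass to the square. Its form factor $\Phi=|R^{-2}\sum_je^{i{\bf k}\cdot{\bf j}}|^2$ is nonnegative and at least $1-CR^2(1-\gamma)$. Treating $1-\gamma\le\sqrt r/R$ and $1-\gamma>\sqrt r/R$ separately, we find
\[
\Phi\ge\frac r{1-\gamma+r}-C\sqrt c .
\]
Also $\av{Z^\dagger Z}=2\int n\Phi+O(R^{-2})$, and $(Z^\dagger Z)^{1/2}\ge Z^\dagger Z$. With Eq.~(\ref{back}),
\begin{equation}
a_R(\rho)\ge0.0028-C\sqrt c .
\label{baseb}
\end{equation}

\section{Superconductivity}

Equations (\ref{basea}) and (\ref{baseb}) establish coherence over a distance $R$. The tunneling was treated there only as an error, so this coherence is produced by the $t$-$J$ terms. We now use Eq.~(\ref{step}) to extend it to the whole lattice.

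\subsection{Superconductivity in a bilayer}

Let $d=2$, $T=0$ and $\beta=(6-\alpha)/2$, so that $0<\beta<1$. Start from a square whose side $l\ge R$ is a power of two, and double its sides alternately until it fills the lattice. At step $n=0,1,\dots$ the boxes have $v=2^nl^2$ rungs and $\nu=0$. Distances within $A\cup B$ are at most $3\sqrt v$, so
\begin{equation}
Gv\ge Kv^3(4\sqrt v)^{-\alpha}=4^{-\alpha}Kv^\beta .
\label{Gv}
\end{equation}
With $\delta=v^{-\beta/3}$, the loss in Eq.~(\ref{step}) is at most $C(1+W/K)^{1/2}v^{-\beta/6}$. The losses form a geometric series, and
\begin{equation}
\sqrt{P_s}\ge a_l-C\Big(1+\frac WK\Big)^{1/2}l^{-(6-\alpha)/6}.
\label{crit}
\end{equation}
This is the finite-size criterion. It does not use strong coupling. It holds for all $t$, $J$, $J_\perp\ge0$ and $x$, with $K$ in Eq.~(\ref{g}) regarded as a free positive parameter. In particular, a sequence of ground states either has long-range order or has block amplitudes that decay at least as a fixed power of $l$.

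Under the conditions of Eq.~(\ref{hyp}) we have $W\le CK$ by Eq.~(\ref{q}). Put $l=R$ and insert Eq.~(\ref{basea}) or Eq.~(\ref{baseb}). Choosing first $c$ small and then $R_0$ large proves (a) and (b) for the bilayer.

To see that (a) is sharp, fix the unpaired rungs and let the other rungs hold $n_s$ singlets and $n_0$ vacancies. Addition of pseudospins gives $\sum_{ij}b_i^\dagger b_j\le n_s(n_0+1)$. Since $n_s\le(1-x)V$ and $n_0\le xV$, we obtain $P_s\le x(1-x)+1/V$.

We turn to the symmetry. The field $\sum_ib_i$ has zero momentum and is invariant under rotations of the planes. In terms of bonding and antibonding orbitals, $b_i^\dagger$ is the projection of
\[
(c^\dagger_{i+\uparrow}c^\dagger_{i+\downarrow}-c^\dagger_{i-\uparrow}c^\dagger_{i-\downarrow})/\sqrt2 .
\]
It is thus the $d_z$ order parameter of Ref.~\cite{ND}, with opposite signs on the two branches.

Let $d_i$ annihilate an in-plane singlet on the bond $(i,i+\hat x)$ minus one on $(i,i+\hat y)$. It removes one electron from rung $i$, so
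\[
d_i=d_iQ_i+Q_id_i\Pi_i .
\]
The lattice average of the first term, applied to $\rho^{1/2}$, has Hilbert--Schmidt norm at most $C\sqrt q$. The same holds for the adjoint of the second term, whose lattice average commutes with its own adjoint up to $O(1/V)$. Therefore $P_d\le Cq+C/V$, and $P_d\le C\epsilon^2$ for large $L$. The last two bounds, on $P_s$ and on $P_d$, hold for the stack as well.

\subsection{Comparison with other theories}

Reference~\cite{ND} assumed a rigid quasiparticle band, a model attraction and the BCS decoupling. None of these is used here, and the $d_z$ symmetry predicted there at large $J_\perp$ is confirmed for Eq.~(\ref{H}).

The XXZ mapping \cite{Bohrdt}, combined with Refs.~\cite{KLS,KK}, gives order for the truncated Hamiltonian at $x=\frac12$. It does not settle the problem at finite $J_\perp$. The neglected terms have a fixed size $K\epsilon^2$ per rung, whereas a twist that destroys the order over a distance $l$ costs only $K/l^2$. The spatial reflection positivity behind Eq.~(\ref{GD}) requires a particle-hole symmetry that the doped $t$-$J$ model lacks. We use it only for the comparison model in (b), and not at all in (a). Koma \cite{Koma} applied spatial reflection positivity directly to fermions with $\pi$ flux and explicit pair hopping, at a particle-hole symmetric point.

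The closest rigorous work is that of Mishra and Senthilkumar \cite{MS}. They take order on finitely many scales from a spin model and carry it to all scales, using current bounds derived from positivity together with local measurements. We follow that general strategy. Their result needs no added interaction, but it concerns the half-filled Hubbard model and uses its SU(2) symmetry. Ours needs the tail of Eq.~(\ref{g}). In exchange it uses only U(1) symmetry, allows any doping, and treats the projected Hilbert space exactly. Doubling blocks with summable losses goes back to Dyson \cite{Dyson}. The small energy cost of probing an averaged order parameter is the double-commutator estimate of Horsch and von der Linden \cite{HL}.

The added term is different from the slowly decaying or mean-field interactions often used to force order. Its second moment is finite, so the pair dispersion stays quadratic at small momentum. For $\alpha=5$, $d=2$ and $R$ proportional to $J_\perp/t$, its total strength is of order $t^5/J_\perp^4$. This is asymptotically smaller than the fourth-order scale $t^4/J_\perp^3$ of the $t$-$J$ model itself. The tail is needed only in Eq.~(\ref{stiff}). We expect that it can be removed, but we have no proof.

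\subsection{Superconductivity in the 3D stack}

Now let $d=3$ and $5<\alpha<6$. Start from an $R\times R$ square in one bilayer and double its height until it is a cube. Then double the three sides in turn. At step $n$ we have $v=2^nR^2$, and we again take $\delta=v^{-\beta/3}$.

When the height is doubled, $A$ and $B$ share no bilayer and $\nu=0$. In the other steps $\nu$ is the inverse of the height, so $\nu\le2v^{-1/3}\le2\delta$.

Distances within $A\cup B$ are at most $C\max(R,v^{1/3})$. This is bounded by $C\sqrt v$, so Eq.~(\ref{Gv}) holds with a different constant. It is also bounded by $C2^{n/3}R$, which gives
\[
G\ge C^{-1}K\,2^{n(6-\alpha)/3}R^{4-\alpha}\ge C^{-1}KR^{-2}v^{2\beta/3}.
\]
For $T\le K/R^2$ the thermal term in Eq.~(\ref{step}) is therefore at most $Cv^{-2\beta/3}\ln(2v)\le Cv^{-\beta/3}$. As before, the loss at each step is at most $Cv^{-\beta/6}$, and
\[
\sqrt{P_s}\ge a_R-CR^{-(6-\alpha)/6}.
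\]
The estimates of Sec.~III were derived for both geometries, so (a) and (b) follow for the stack. In case (b), and in case (a) whenever $x(1-x)>\zeta$, the critical temperature satisfies
\[
T_c\ge\frac{2c^4}{R^2}\,\frac{t^2}{J_\perp}.
\]
The constants have not been optimized, and this bound is not meant as an estimate for any material.

\section{Conclusions}

We have proved that doped $t$-$J$ bilayers without interlayer hopping, supplemented by a weak and rapidly decaying pair tunneling, are superconducting at large but finite $J_\perp$ in two ranges of the in-plane exchange. The condensate has $d_z$ symmetry, and in one of the ranges its weight approaches the maximum allowed by the doping. The order occurs in the ground state of one bilayer and at nonzero temperature in a stack. Equation~(\ref{crit}) holds at all couplings, and reduces the question of long-range order to a property of one finite block. The model with $g=0$, the effect of interlayer hopping, and the $d_{x^2-y^2}$ regime remain open.

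\end{document}
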